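# Spectrum-independent limits on the $X(3790)$ as a reflection of charmed mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Either of two predicted vector charmed mesons was recently shown to imitate the BESIII $X(3790)$ in fits to three mass spectra of $e^+e^-\to D^0D^-\pi^+$. We treat this question for an arbitrary charmed meson spectrum, and for the complex amplitude on the whole Dalitz plot. The fraction $\varepsilon_K$ of a $D\bar D$ resonance that no $D\pi$ reflections of spin $J\le K$ can reproduce is enclosed between two explicit series. For the BESIII line shape they give $0.6\%\le\varepsilon_3\le2.0\%$. The spins already present in the experimental fit can therefore reproduce at least 98% of the $X(3790)$, whereas vector mesons, however many, leave at least 15%. We prove that $\varepsilon_K$ has the exact order $K^{-7}$, bound the separation that any analysis can achieve, and show that the Dalitz density still distinguishes the two interpretations in principle.

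## I. INTRODUCTION

Open-charm production in $e^+e^-$ annihilation gives access to both charmed and charmoniumlike states, which can be hard to separate in a three-body final state. The BESIII Collaboration has reported a charged $J^P=1^-$ structure, the $X(3790)$, in $e^+e^-\to D^0D^-\pi^+$ at $W=4.682$ GeV [1]. Its significance is $5.3\sigma$, and its Flatté parameters are $m_X=3794.7\pm6.0\pm8.7$ MeV and $g_X=1.6\pm0.2\pm0.2$ GeV. Earlier molecular and tetraquark calculations offer no matching state [2,3], while a recent sum rule study finds a $P$-wave $D\bar D$ configuration near this mass [4].

Sun, Gao and Liu proposed that the structure is a reflection [5], following related work on the $Z_c$ states [6]. They replaced the $X(3790)$ by a quark-model $D(3\,{}^3S_1)$ or $D(2\,{}^3D_1)$ and fitted three mass spectra with 238 points. The resulting $\chi^2$ values were 478.70 and 483.05, against 463.65 with the resonance. This shows that imitation is possible for two particular states in one-dimensional projections. It does not show whether the imitation extends to the Dalitz plot, or how far further states could improve it.

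In this work, we answer both questions without a model of the spectrum. We bound from both sides the smallest distance between a resonance amplitude and all reflections up to a given spin. The key step is to enclose the relativistic Dalitz plot, together with its weight, between two ellipses on which the problem is exactly solvable.

Several ingredients come from earlier work. Free line shapes and their polynomial ambiguities are discussed in Ref. [7], and moment tests against reflections from one channel are used in Ref. [8]. The degree-by-degree decomposition of functions of one linear variable on a disk comes from tomography [9,10], and coalescing directions were studied by Oskolkov [11]. Its nonrelativistic three-body counterpart is the Raynal–Revai transformation [12].

Section II identifies the amplitudes that charmed mesons can generate. Section III derives the bounds and applies them to the $X(3790)$, and Sec. IV is a summary. Two proofs and the numerical details are given in the appendices.

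## II. CHARMED MESON TOWERS AND THE SPACE OF REFLECTIONS

We work in the isospin limit, with $D$ mass $m$ and pion mass $\mu$. Let $s$, $t$ and $u$ be the squared masses of $D^0D^-$, $D^0\pi^+$ and $D^-\pi^+$, and set $\sigma=s-4m^2$ and $\delta=t-u$. A vector source has a single amplitude $\boldsymbol\epsilon\cdot(\boldsymbol p_1\times\boldsymbol p_2)\,G$. The Dalitz density is proportional to $\Phi|G|^2$, where

$$
\begin{aligned}
\Phi&=16W^2|\boldsymbol p_1\times\boldsymbol p_2|^2=\sigma\lambda-s\delta^2,\\
\lambda&=(\sigma_1-\sigma)(\sigma_2-\sigma),\qquad \sigma_{1,2}=(W\mp\mu)^2-4m^2 .
\end{aligned}\tag{1}
$$

The physical region $\mathcal D$ is given by $0\le\sigma\le\sigma_1$ and $\Phi\ge0$. The yield of an amplitude is proportional to

$$\|G\|^2=\int_{\mathcal D}\Phi\,|G|^2\,d\sigma\,d\delta .\tag{2}$$

Only natural-parity $D\pi$ states with $J\ge1$ contribute. In the $t$ channel, such a state gives [5]

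$$(pq)^{J-1}P_J'(z)\,F(t),\tag{3}$$

where $p$ and $q$ are the production and decay momenta and $z$ is the daughter–spectator cosine. The function $F$ contains the coupling, propagator and barrier factors. If $E_1(t)$ and $E_2(t)$ are the $D$ energies in the $D^0\pi^+$ frame, then

$$pqz=\frac{\sqrt t}{2W}\left(2m^2+2E_1E_2-s\right).$$

At fixed $t$, the spin factor in Eq. (3) is thus a polynomial in $s$ of degree $J-1$. Its coefficients are continuous in $t$, and the leading one never vanishes. The waves $J\le K$ of both chains, with arbitrary bounded line shapes, therefore span

$$V_K=\Big\{\sum_{j=0}^{K-1}s^j\,[F_j(t)+H_j(u)]\Big\}.\tag{4}$$

This space contains the constant nonresonant term and every spectrum with $J\le K$, whatever its masses, running widths and form factors. The charmed mesons of Refs. [1,5] all lie in $V_3$.

For a $P$-wave $D\bar D$ amplitude $f(\sigma)$, we define the irreducible fraction

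$$\varepsilon_K=\inf_{R\in V_K}\frac{\|f-R\|^2}{\|f\|^2}.\tag{5}$$

The best reflection is an orthogonal projection and carries the fraction $1-\varepsilon_K$ of the resonance yield. Since $f$ and $\Phi$ are symmetric under $t\leftrightarrow u$, symmetrizing $R$ cannot increase the error. The isospin constraint $H_j=F_j$ therefore costs nothing.

**Higher charmed mesons alone reach this infimum.** Take for each $J\le K$ an infinite tower of distinct constant-width poles $t_n$. Let them lie outside the physical interval $I$ of $t$ and accumulate at infinity or at another point outside $I$.

Suppose that a measure $\nu$ on $I$ annihilates every $(t-t_n)^{-1}$. The function $\int d\nu(t)/(t-\zeta)$ is analytic in $\zeta$ outside $I$, including at infinity, and its zeros accumulate there. It vanishes identically, so all moments of $\nu$ vanish and $\nu=0$. By the Hahn–Banach theorem, finite sums of these propagators are dense among continuous functions on $I$. Positive continuous barrier factors do not change this.

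Hence $\varepsilon_K$ is exactly the limit of the procedure of Ref. [5], in which higher states are added with free couplings. It does not depend on the masses of those states, all of which may lie above $W-m$.

## III. THE BEST REFLECTION AND ITS REMAINDER

### A. The framework of the bounds

Consider the weights

$$\Phi_{L,\theta}=4m^2\left[\sigma(L-\sigma)\tan^2\theta-\delta^2\right],\tag{6}$$

each on the ellipse where it is nonnegative. Two of them enclose the physical problem:

$$
\begin{aligned}
L_+&=\sigma_1, & \tan^2\theta_+&=\sigma_2/4m^2,\\
L_-&=2\sqrt2\,(W^2-\mu^2)-2(W^2+\mu^2)-4m^2, & \theta_-&=\pi/4 .
\end{aligned}\tag{7}
$$

Indeed, $\sigma_2-\sigma\le\sigma_2$ and $s\ge4m^2$ give $\Phi\le\Phi_+$ on $\mathcal D$, so $\mathcal D$ lies in the outer ellipse. For the inner one, we use

$$\lambda-s(L_--\sigma)=(\sqrt2\,s-W^2+\mu^2)^2\ge0 .$$

This gives $\Phi\ge s[\sigma(L_--\sigma)-\delta^2]\ge\Phi_-$ wherever $\Phi_-\ge0$. Since $0<L_-<\sigma_1$ at the BESIII energy, the inner ellipse lies in $\mathcal D$. The infimum of $\|f-R\|^2$ is therefore between the corresponding infima for $\Phi_-$ and $\Phi_+$.

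To solve the problem on an ellipse, put $\sigma=L(1-x)/2$ and $\delta=(L/2)\,y\tan\theta$. The weight becomes proportional to $1-x^2-y^2$ on the unit disk. Up to constants and scale, $s$, $t$ and $u$ become the coordinates $x\cos\psi+y\sin\psi$ with $\psi=0$, $\theta$ and $-\theta$.

Let $C_n=C_n^{(2)}$ be the Gegenbauer polynomials, with squared norm $h_n=\pi(n+1)(n+3)/8$ for the weight $(1-x^2)^{3/2}$. We expand

$$f=\sum_{n\ge0}a_n\frac{C_n(x)}{\sqrt{h_n}},\qquad
A_n=\frac{m^2L^4\tan^3\theta}{3}\,\frac{|a_n|^2}{\|f\|^2}.\tag{8}$$

Integration over $y$ shows that $A_n$ is the squared norm of the $n$th term on the ellipse, divided by the physical $\|f\|^2$.

Let $\mathcal H_n$ be the space of polynomials of degree $n$ that are orthogonal on the disk to all lower degrees. These spaces are rotation invariant and complete. An orthogonal basis of $\mathcal H_n$ is [13]

$$P_{nk}=C_{n-k}^{(k+2)}(x)\,(1-x^2)^{k/2}\,C_k^{(3/2)}\!\left(\frac{y}{\sqrt{1-x^2}}\right),\quad 0\le k\le n .\tag{9}$$

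The functions $y^jF(x)$ with $j<K$ have the same closed span as the $P_{nk}$ with $k<K$. Rotating this span by $\pm\theta$ gives the two reflection chains. The closure of $V_K$ therefore splits into its parts in each $\mathcal H_n$, and each degree can be treated separately.

On the unit circle,

$$P_{nk}(\cos\psi,\sin\psi)=C_k^{(3/2)}(1)\,\sin^k\!\psi\;C_{n-k}^{(k+2)}(\cos\psi),\tag{10}$$

which has a zero of order exactly $k$ at $\psi=0$. Let $e(\psi)\in\mathcal H_n$ be $C_n(x\cos\psi+y\sin\psi)$, normalized to unit norm. For $P\in\mathcal H_n$, define $T(\psi)=\langle e(\psi),P\rangle$. Equation (10) has three consequences.

1. $T(\psi)$ is a fixed nonzero multiple of the boundary value $P(\cos\psi,\sin\psi)$. At $\psi=0$, only the $P_{n0}$ component contributes to either quantity, and rotation invariance gives all other $\psi$.

2. $P$ is orthogonal to both reflection chains if and only if $T$ has zeros of order at least $K$ at $\psi=\pm\theta$.

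3. The overlaps are $\langle e(\psi),e(\psi')\rangle=C_n(\cos(\psi-\psi'))/C_n(1)$.

Factorizing the generating function $(1-2r\cos\psi+r^2)^{-2}$ gives

$$\frac{C_n(\cos\psi)}{C_n(1)}=\sum_{j=0}^n\omega_{nj}\,e^{i(n-2j)\psi},\qquad
\omega_{nj}=\frac{(j+1)(n-j+1)}{\binom{n+3}{3}} .\tag{11}$$

The $n+1$ Fourier components of $e(\psi)$ are thus an orthogonal basis of $\mathcal H_n$, with squared norms $\omega_{nj}$. Every $T=\sum_jT_je^{i(n-2j)\psi}$ arises from a unique $P$, and $\|P\|^2=\sum_j|T_j|^2/\omega_{nj}$.

The squared distance from $e(0)$ to the reflections is the maximum of $|T(0)|^2/\|P\|^2$ over their orthogonal complement. Dividing out the required zeros, we obtain

$$\rho_{nK}(\theta)=\max_S\frac{|T(0)|^2}{\sum_j|T_j|^2/\omega_{nj}},\qquad
T=(\cos2\psi-\cos2\theta)^K S(\psi),\tag{12}$$

where $S$ has the frequencies $n-2K,\ n-2K-2,\ldots,\ 2K-n$. Always $0\le\rho_{nK}\le1$. For $n<2K$ the complement is trivial, so these components of $f$ are reproduced exactly.

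Summing over degrees gives our main result. For every line shape $f$ that is square integrable on the outer ellipse, and every $K\ge1$,

$$\boxed{\ \sum_{n\ge2K}\rho_{nK}(\pi/4)\,A_n^-\ \le\ \varepsilon_K\ \le\ \sum_{n\ge2K}\rho_{nK}(\theta_+)\,A_n^+\ }\tag{13}$$

The upper bound is constructive. From each term of Eq. (8), one removes its component along the polynomial $P$ that maximizes Eq. (12). What is left is a reflection.

### B. The results for the $X(3790)$

We use the BESIII line shape in the form given in Ref. [5],

$$f_X=\frac{\left[(1+r_B^2\sigma/4)(1+r_B^2\lambda/4W^2)\right]^{-1/2}}{s-m_X^2+\tfrac i2\,g_Xm_X\sqrt{\sigma/s}},\tag{14}$$

with central parameter values and $r_B=4\ \mathrm{GeV}^{-1}$ [14]. The ellipses have $L_+=6.687\ \mathrm{GeV}^2$, $\cos2\theta_+=0.200$ and $L_-=4.120\ \mathrm{GeV}^2$.

Table I lists the factors $\rho_{nK}$. The maximizer in Eq. (12) can be taken even in $\psi$. The first two columns then need only $S=1$ and $S=\cos\psi$, and the next two need a $2\times2$ matrix.

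For example, $T=(\cos2\psi-0.2)^3$ has the coefficients $(0.125,-0.15,0.435,-0.308,0.435,-0.15,0.125)$. With $84\,\omega_{6j}=(7,12,15,16,15,12,7)$, this gives $\rho_{63}=0.512^2/3.307=0.079$.

**Table I.** The factors $\rho_{nK}$ on the outer / inner ellipse.

| $K$ | $n=2K$ | $2K+1$ | $2K+2$ | $2K+3$ |
|---|---|---|---|---|
| 1 | 0.362 / 0.600 | 0.826 / 0.960 | 0.986 / 0.998 | 0.997 / 0.980 |
| 2 | 0.174 / 0.541 | 0.721 / 0.952 | 0.960 / 0.970 | 0.975 / 0.944 |
| 3 | 0.079 / 0.513 | 0.597 / 0.930 | 0.923 / 0.930 | 0.944 / 0.904 |
| 4 | 0.035 / 0.487 | 0.449 / 0.897 | – | – |

The weights $A_n^\pm$ are one-dimensional integrals, evaluated in Appendix C and listed in Table II.

**Table II.** The weights $A_n^\pm$ of the $X(3790)$, in percent.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | $\ge10$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $A_n^+$ | 64.95 | 25.72 | 17.39 | 10.45 | 6.14 | 3.53 | 1.99 | 1.09 | 0.584 | 0.298 | 0.303 |
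| $A_n^-$ | 43.59 | 20.40 | 10.89 | 5.49 | 2.65 | 1.235 | 0.557 | 0.244 | 0.103 | 0.042 | 0.022 |

We replace each unlisted $\rho_{nK}$ by 1 in the upper bound and by 0 in the lower bound. For $K=3$, the two sums in Eq. (13) are 0.65% and 1.93%. Table III collects the results, rounded outward.

**Table III.** Bounds on the irreducible fraction. The last column is the yield needed for $\chi^2=25$ in Eq. (16).

| Highest $D\pi$ spin $K$ | $\varepsilon_K$ (%) | Necessary $N_X$ |
|---|---|---|
| 1 | 15 to 29 | 21 |
| 2 | 3.3 to 7.8 | 80 |
| 3 | 0.6 to 2.0 | 310 |
| 4 | 0.08 to 0.5 | 1250 |

Reflections with $J\le3$ thus reproduce at least 98% of the $X(3790)$, in modulus and phase, over the whole Dalitz plot. Without barrier factors ($r_B=0$), the same calculation lowers the upper bound on $\varepsilon_3$ to about 1%.

Most of this imitation needs no new pole. The terms $n\le5$ of Eq. (8) form a polynomial of degree five, which is a sum of $D\pi$ contact terms with $J\le3$. The remainder is at most $\sum_{n\ge6}A_n^+=4.3\%$. Imitating the $X(3790)$ therefore does not single out any particular higher charmed meson.

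The two states proposed in Ref. [5] both have $J=1$. Table III shows that no collection of such states reproduces more than 85% of the amplitude. A closer imitation has to change the $J\ge2$ waves as well. This is in line with the fits of Ref. [5], where the $1\,{}^3D_3$ coefficient rises from 1.02 to 4.49 or 4.76 when the resonance is replaced.

The dependence on spin is also fixed. Appendix A proves that there are constants $0<c_1\le c_2$ such that

$$c_1K^{-7}\le\varepsilon_K\le c_2K^{-7}\qquad\text{for all }K\ge1 .\tag{15}$$

The remainder can be made arbitrarily small, but no spectrum of bounded spin removes it.

We next turn to observables. Let $G=G_0+c_Xf_X$ be any resonance fit, with $G_0$ a reflection amplitude, and compare it with the pure reflection $G'=G_0+c_XR$. The expected event densities are

$$n=\mathcal N\eta\,\Phi|G|^2+b,\qquad n'=\mathcal N\eta\,\Phi|G'|^2+b ,$$

where $b\ge0$ is the background and $0\le\eta\le1$ is the relative efficiency, including cuts. The triangle inequality gives

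$$(\sqrt n-\sqrt{n'})^2\le\mathcal N\Phi\,|c_X|^2|f_X-R|^2 .$$

Let $N_X=\mathcal N|c_X|^2\|f_X\|^2$ be the yield of the $X(3790)$ term alone at the maximal efficiency. For any binning, with expected contents $N_i$ and $N_i'$, the Cauchy–Schwarz inequality gives $(\sqrt{N_i}-\sqrt{N_i'})^2\le\int_i(\sqrt n-\sqrt{n'})^2$. Hence

$$\inf_{R\in V_K}\chi^2\le4N_X\,\varepsilon_K,\qquad
\chi^2\equiv4\sum_i\left(\sqrt{N_i}-\sqrt{N_i'}\right)^2 .\tag{16}$$

This is the usual $\chi^2$ separation, with variance $(\sqrt{N_i}+\sqrt{N_i'})^2/4$. The factor $\boldsymbol\epsilon\cdot(\boldsymbol p_1\times\boldsymbol p_2)$ is common to both hypotheses, so the argument also covers the orientation angles.

Equation (16) therefore applies to every mass spectrum, every angular distribution and the full multidimensional sample. In the Gaussian regime, an expected $5\sigma$ rejection of all reflections requires $N_X\ge25/(4\varepsilon_K)$. This yield is listed in Table III and grows as $K^7$.

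These yields are necessary but need not be sufficient, because the phase of $G$ is not observed. The lower bounds on $\varepsilon_K$ refer to amplitudes. Nevertheless, the unobserved phase cannot hide the resonance completely. Appendix B proves that, unless $c_X$ and $G_0$ have relative phase $0$ or $\pi$ at threshold,

$$\inf_{R\in V_K}\big\|\,|G|-|R|\,\big\|>0\qquad\text{for every finite }K .\tag{17}$$

A sufficiently large sample can thus reject all reflections of bounded spin if the resonance description is correct.

## IV. SUMMARY

The reflection interpretation of the $X(3790)$ rested on fits of two quark-model states to three projections [5]. We have replaced these examples by two-sided bounds, Eq. (13), which hold for every spectrum and for the full amplitude.

Reflections with $J\le3$ can reproduce between 98% and 99.4% of the $X(3790)$, and towers of higher states approach the optimum whatever their masses. Vector mesons alone reach between 71% and 85%. The remainder has the exact order $K^{-7}$ and limits the separation available to any analysis.

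Equations (13) and (15)–(17) are proved analytically, while the percentages also use the quadrature of Appendix C. We have not refitted the data. The couplings are free, as in Ref. [5], and those needed to approach the optimum may be large. Our results therefore do not decide whether the $X(3790)$ is a resonance. They show that evidence independent of the charmed meson spectrum, for spins up to three, must come from at most 2% of its yield. A fit with free $D\pi$ line shapes would test that remainder.

## APPENDIX A: LARGE SPINS

Put $x=\cos\alpha$ and $\mathcal F(\alpha)=f(L\sin^2\frac\alpha2)$. With $U_n$ the Chebyshev polynomials of the second kind, the identity $4(1-x^2)C_n=(n+3)U_n-(n+1)U_{n+2}$ gives

$$a_n=\frac{(n+3)\beta_n-(n+1)\beta_{n+2}}{4\sqrt{h_n}},\qquad
\beta_n=\int_0^\pi\mathcal F\,\sin\alpha\,\sin[(n+1)\alpha]\,d\alpha .\tag{A1}$$

Rationalizing the denominator of Eq. (14) gives $f_X=f_0(\sigma)+\sqrt\sigma f_1(\sigma)$. Both functions are analytic on $[0,\sigma_1]$. The function $f_0$ is real, $f_1$ is imaginary, and $f_1(0)\ne0$.

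Hence $\mathcal F$ is smooth on $[0,\pi]$ and even about $\pi$, with $\mathcal F'(0)=\sqrt L\,f_1(0)/2\neq0$. Integration by parts gives

$$\mathcal F_k\equiv\int_0^\pi\mathcal F\cos k\alpha\,d\alpha=-\frac{\mathcal F'(0)}{k^2}+\frac{\mathcal F'''(0)}{k^4}+O(k^{-6}).$$

Inserting $\beta_n=(\mathcal F_n-\mathcal F_{n+2})/2$ into Eq. (A1), we find

$$a_n=-8\sqrt{2/\pi}\;\mathcal F'(0)\,n^{-4}+O(n^{-5}).\tag{A2}$$

On each ellipse, $n^8A_n$ therefore tends to a positive constant. Equation (13) with $\rho_{nK}\le1$ gives the upper bound in Eq. (15).

For the lower bound, choose $T=\cos^K(2\psi)\,C_N(\cos\psi)$ with $N=n-2K$ in Eq. (12). By Eq. (11), each $T_j$ is a binomial average over $0\le l\le K$ of the numbers $(j-2l+1)(N-j+2l+1)$, where terms with $j-2l\notin[0,N]$ are zero. Thus

$$0\le T_j\le(j+1)(n-j+1)=C_n(1)\,\omega_{nj}.$$

It follows that $\sum_jT_j^2/\omega_{nj}\le C_n(1)\,T(0)$. Since $T(0)=C_N(1)$,

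$$\rho_{nK}(\pi/4)\ge\binom{n-2K+3}{3}\Big/\binom{n+3}{3}.\tag{A3}$$

For $n\ge4K$, this is at least $1/8$. Hence $\varepsilon_K\ge\frac18\sum_{n\ge4K}A_n^-$, which is positive for every $K$ and of order $K^{-7}$.

## APPENDIX B: THE DALITZ DENSITY

At the $D\bar D$ threshold, $t=u=t_0=(W^2+\mu^2-2m^2)/2$, so $\sigma=2t_0-t-u$. We assume that the line shapes in $G_0$ are analytic near $t_0$ and that $\mathrm{Im}\,[c_X^*G_0(t_0,t_0)]\ne0$. The line shapes of the competing reflection $R$ remain arbitrary.

Every $R\in V_K$ is a sum of $2K$ products of a function of $t$ and a function of $u$. Thus $|R|^2$ is a sum of at most $r=4K^2$ such products. On any rectangle $Q$ inside $\mathcal D$,

$$\det\left[\,|R(t_i,u_j)|^2\right]_{i,j=0}^{r}=0 .\tag{B1}$$

Suppose that the infimum in Eq. (17) is zero. A sequence of functions $|R|^2$ then converges to $|G|^2$ almost everywhere on $Q$. By continuity, $|G|^2$ obeys Eq. (B1) everywhere on $Q$. For any distinct $u_0,\dots,u_r$, the functions $t\mapsto|G(t,u_j)|^2$ are then linearly dependent.

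In a small square centered on $(t_0,t_0)$, we have $|G|^2=I_0+\sqrt\sigma\,I_1$ for $\sigma\ge0$, with $I_0$ and $I_1$ analytic. Since $f_0$ is real and $f_1$ is imaginary,

$$I_1(t_0,t_0)=2\,\mathrm{Re}\,[G_0^*\,c_Xf_1(0)]\ne0 .$$

Shrink the square so that $I_1$ has no zero in it, and choose $Q$ inside it. The $j$th function continues analytically toward larger $t$ until it meets a square-root singularity at $t=2t_0-u_j$.

In a nontrivial linear relation, consider the term with the largest $u_j$ among those present. It becomes singular at a point where all the others are analytic. This contradiction proves Eq. (17).

## APPENDIX C: NUMERICAL INPUTS

We use $m=1.86725$ GeV and $\mu=0.13957$ GeV, which give $\sigma_1=6.68718\ \mathrm{GeV}^2$, $\sigma_2=9.30105\ \mathrm{GeV}^2$ and $L_-=4.11951\ \mathrm{GeV}^2$. The integrals were evaluated by hand with the Gauss–Chebyshev rule

$$\int_0^\pi d\alpha\ \to\ \frac{\pi}{16}\sum_{j=1}^{15},\qquad \alpha_j=\frac{j\pi}{16},$$

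using the values in Table IV. The outer nodes give the physical norm

$$\|f_X\|^2=\frac43\int_0^{\sigma_1}\frac{(\sigma\lambda)^{3/2}}{\sqrt s}\,|f_X|^2\,d\sigma=5.89\ \mathrm{GeV}^6 .$$

The coefficients follow from Eq. (A1). The last column of Table II follows from Parseval's identity, $\sum_n|a_n|^2=\int_0^\pi\sin^4\!\alpha\,|\mathcal F|^2d\alpha$. This gives $\sum_nA_n^+=132.45\%$ and $\sum_nA_n^-=85.22\%$.

The leading quadrature error mixes $a_n$ with $a_{28-n}$. From the decrease of the coefficients and Eq. (A2), we estimate errors of about 0.03 percentage points or less in the $A_n^+$, and smaller ones in the $A_n^-$. This is an estimate rather than a rigorous enclosure.

**Table IV.** Values of $f_X$, in $\mathrm{GeV}^{-2}$, at $\sigma=L_\pm\sin^2(j\pi/32)$.

| $j$ | Outer | Inner |
|---|---|---|
| 1 | $-0.5139-0.2716i$ | $-0.5572-0.2175i$ |
| 2 | $-0.2005-0.4101i$ | $-0.3540-0.3822i$ |
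| 3 | $0.0503-0.2732i$ | $-0.0867-0.3864i$ |
| 4 | $0.0866-0.1280i$ | $0.0615-0.2533i$ |
| 5 | $0.0691-0.0631i$ | $0.0874-0.1425i$ |
| 6 | $0.0525-0.0355i$ | $0.0771-0.0827i$ |
| 7 | $0.0416-0.0227i$ | $0.0634-0.0521i$ |
| 8 | $0.0349-0.0161i$ | $0.0526-0.0357i$ |
| 9 | $0.0310-0.0125i$ | $0.0450-0.0263i$ |
| 10 | $0.0289-0.0105i$ | $0.0397-0.0207i$ |
| 11 | $0.0279-0.0093i$ | $0.0361-0.0172i$ |
| 12 | $0.0277-0.0086i$ | $0.0337-0.0150i$ |
| 13 | $0.0279-0.0082i$ | $0.0321-0.0136i$ |
| 14 | $0.0281-0.0080i$ | $0.0312-0.0127i$ |
| 15 | $0.0282-0.0079i$ | $0.0306-0.0122i$ |
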